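\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\BB{\mathbb{B}}
\def\TT{\mathbb{T}}
\def\CDD{\overline{\DD}}
\def\OO{\mathcal{O}}
\def\lon{\longrightarrow}
\def\ov{\overline}
\def\pa{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\la{\lambda}
\def\al{\alpha}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$3$-extremals and $3$-geodesics of the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Warszawski's theorem that every
$3$-extremal of the Euclidean ball is a $3$-geodesic. One application of
Rouch\'e's theorem yields the automorphisms that turn a (weak) $3$-extremal
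into a monomial map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem of left inverses}
J.~Agler, Z.~Lykova and N.~Young \cite{aly} defined $m$-extremals in their
work on interpolation in the symmetrised bidisc. Weak $m$-extremals and
$m$-geodesics are due to \L.~Kosi\'nski and W.~Zwonek \cite{kz}. For $m=2$ the
three classes agree in bounded convex domains, by Lempert's theorem
\cite{lem}. For $m\ge4$ already the ball of $\CC^2$ has $m$-extremals with no
$m$-left inverse \cite[Proposition 11]{kz}.

Kosi\'nski and Zwonek asked what happens in the ball for $m=3$. They reduced
the $3$-extremals to a family with two parameters, and found left inverses for
its monomial members $\la\longmapsto(a\la,b\la^2)$. T.~Warszawski
\cite[Theorem 5.8]{w} then proved that all $3$-extremals of the ball are
$3$-geodesics. His result enters the solution of the three-point Pick problem
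in the ball \cite{kz2}.

Warszawski composes the monomial maps with automorphisms and determines which
members of the Kosi\'nski--Zwonek family arise. He computes their parameters by
comparing poles and norms, rules out several degenerate cases, and finally
shows that the resulting nonlinear map between parameter sets is onto.

A second route leads through the work of J.~Lebl, who showed that rational
proper maps of degree two between balls become monomial after composition with
automorphisms. This is proved in \cite{l1} for source dimension at least two.
The case of the disc follows from the normal form \cite[Theorem 1.1]{l2}.
There the origin is moved to a critical point of an exhaustion function, and
one needs the transformation rules of this function under both automorphism
groups, as well as its boundary behavior.

\subsection{Notation and definitions}
We write $\DD$ for the unit disc, $\TT$ for the unit circle and $\BB_n$ for the
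unit ball of $\CC^n$, $n\ge1$, with respect to the inner product
$\lan z,w\ran:=\sum z_j\ov w_j$ and its norm $|\cdot|$. For $c\in\DD$ put
$$m_c(\la):=\frac{\la-c}{1-\ov c\la}.$$
A \emph{Blaschke product of degree $k$} is a product of $k$ such functions and
a unimodular constant.

Let $f:\DD\lon\BB_n$ be holomorphic.
\begin{itemize}
\item $f$ is a \emph{weak $m$-extremal} for distinct points
$\la_1,\ldots,\la_m\in\DD$ if no holomorphic map from a neighborhood of $\CDD$
to $\BB_n$ agrees with $f$ at all of them.
\item $f$ is an \emph{$m$-extremal} if this holds for every choice of $m$
distinct points.
\item $f$ is an \emph{$m$-geodesic} if it has an \emph{$m$-left inverse}, that
is, a holomorphic $F:\BB_n\lon\DD$ for which $F\circ f$ is a Blaschke product
of degree between $1$ and $m-1$.
\end{itemize}
We allow $m=1$ in the first definition. There are no weak $1$-extremals,
because one value can be interpolated by a constant. Automorphisms of $\DD$
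extend holomorphically across $\TT$ and preserve degrees of Blaschke products.
Hence all three notions are unaffected by precomposition with them, the points
$\la_j$ being moved accordingly.

The only fact we quote from several complex variables is the form of the
standard automorphisms of the ball \cite[Section 2.2.1 and Theorem 2.2.2]{rud}.
For each $w\in\BB_n$ there is a linear map $L_w:\CC^n\lon\CC^n$ such that
\begin{equation}\label{chi}
\chi_w(z):=\frac{w-L_wz}{1-\lan z,w\ran}
\end{equation}
is an automorphism of $\BB_n$ with $\chi_w(w)=0$, $\chi_w^{-1}=\chi_w$ and
$\chi_w(\pa\BB_n)=\pa\BB_n$.

\subsection{Main result}
In Theorem \ref{main} we reprove that \textbf{every (weak) 3-extremal of the
ball is a 3-geodesic}, starting from the definitions.

The first and the last step follow \cite{kz}. They are Schur's reduction
\cite{sch}, carried out in Section \ref{gen}, and the left inverse of a
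monomial map. The idea of reducing everything to monomial maps is
Warszawski's, and that of simplifying the denominator by a choice of the base
point appears in \cite{l2}. In particular, the statement of
Proposition \ref{key} is known. The contribution of this note is its proof:
\textbf{the base point is the root of one scalar holomorphic equation}, namely
\eqref{c}. This replaces the computation of parameters and the surjectivity
argument of \cite{w}, and the exhaustion function of \cite{l2}.

\section{General properties}\label{gen}

\begin{lem}[cf. \cite{kz}, Section 2]\label{schur}
Let $f:\DD\lon\BB_n$ be a weak $m$-extremal for $\la_1,\ldots,\la_m$, where
$m\ge2$, and let $w:=f(\la_m)$. Then $\phi:=(\chi_w\circ f)/m_{\la_m}$ is either
a constant of norm $1$ or a weak $(m-1)$-extremal for $\la_1,\ldots,\la_{m-1}$.
\end{lem}

\begin{proof}
The map $\phi$ is holomorphic in $\DD$, and $|\phi|\le1$ by the maximum
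principle. If $\phi$ takes a value $e$ of norm $1$, the same principle gives
$\lan\phi,e\ran\equiv1$, so $\phi\equiv e$. Otherwise $\phi(\DD)\subset\BB_n$.
Suppose that a $\BB_n$-valued map $h$, holomorphic near $\CDD$, agrees with
$\phi$ at $\la_1,\ldots,\la_{m-1}$. Then $\chi_w\circ(m_{\la_m}h)$ is
holomorphic and $\BB_n$-valued near $\CDD$ and agrees with $f$ at
$\la_1,\ldots,\la_m$, which is impossible.
\end{proof}

\begin{lem}[cf. \cite{kz}, Section 3]\label{rat}
Let $f:\DD\lon\BB_n$ be a weak $3$-extremal for $\la_1,\la_2,0$. Then
$g:=\chi_{f(0)}\circ f$ satisfies
\begin{equation}\label{form}
g(\la)=\frac{\la u+\la^2v}{1-\ov\al\la},\qquad
|\al|<1,\quad|u|\le1,\quad|g|=1\text{ on }\TT,
\end{equation}
for some $\al\in\CC$ and $u,v\in\CC^n$.
\end{lem}

\begin{proof}
By Lemma \ref{schur}, $g(\la)=\la\phi(\la)$, where $\phi$ is a constant of norm
$1$ or a weak $2$-extremal for $\la_1,\la_2$. In the second case we apply the
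lemma again. As there are no weak $1$-extremals, it gives
$\phi=\chi_w\circ(m_{\la_2}e)$ with $|w|<1=|e|$, that is,
$$\phi(\la)=\frac{(1-\ov\la_2\la)w-(\la-\la_2)L_we}
{(1-\ov\la_2\la)-(\la-\la_2)\lan e,w\ran}.$$
The denominator has no zeros in $\CDD$, since $|\lan e,w\ran|<1$. In both
cases, therefore, $\phi(\la)=(u+\la v)/(1-\ov\al\la)$ with $|\al|<1$, and
$|\phi|=1$ on $\TT$. Finally, $|u|=|\phi(0)|\le1$.
\end{proof}

\section{Monomial form and left inverses}

We look for a point $c$ such that $\chi_{g(c)}\circ g$ has the denominator
$(1-\ov c\la)^2$. The choice of $c$ will take care of the coefficient of $\la$,
and the condition $|g|=1$ on $\TT$ will then force the coefficient of $\la^2$.

\begin{prop}\label{key}
Let $g:\DD\lon\BB_n$ satisfy \eqref{form}. Then there are $c\in\DD$ and
orthogonal vectors $x,y\in\CC^n$ with $|x|^2+|y|^2=1$ such that
$$\chi_{g(c)}\circ g=m_cx+m_c^2y.$$
\end{prop}

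\begin{proof}
For $\la\in\TT$ we have $|\al+\lan g(\la),u\ran|\le|\al|+1<|2\la|$. By
Rouch\'e's theorem there is $c\in\DD$ with
\begin{equation}\label{c}
\al+\lan g(c),u\ran=2c.
\end{equation}
On $\TT$ we also have
$\lan g(\la),\la u+\la^2v\ran=(1-\al\ov\la)|g(\la)|^2=1-\al\ov\la$.
Multiplying by $\la^2$ and rearranging, we get
$$\la\bigl(\al+\lan g(\la),u\ran\bigr)+\lan g(\la),v\ran=\la^2.$$
Both sides are holomorphic near $\CDD$, so this identity holds in $\DD$ too.
At $\la=c$, in view of \eqref{c}, it says that
\begin{equation}\label{c2}
\lan g(c),v\ran=-c^2.
\end{equation}
Put $w:=g(c)$. Formula \eqref{chi} and the conjugates of \eqref{c} and
\eqref{c2} give
$$\chi_w(g(\la))
=\frac{(1-\ov\al\la)w-\la L_wu-\la^2L_wv}
{1-(\ov\al+\lan u,w\ran)\la-\lan v,w\ran\la^2}
=\frac{P(\la)}{(1-\ov c\la)^2},$$
where $P$ is a polynomial map of degree at most $2$ with $P(c)=0$. The
polynomials $1-\ov c\la$ and $\la-c$ are linearly independent, so
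$$P(\la)=(\la-c)\bigl((1-\ov c\la)x+(\la-c)y\bigr)$$
for some $x,y\in\CC^n$. Thus $\chi_w\circ g=m_cx+m_c^2y$. This map has norm $1$
on $\TT$, and $m_c(\TT)=\TT$. Hence
$$1=|x+\zeta y|^2=|x|^2+|y|^2+2\re\bigl(\zeta\lan y,x\ran\bigr),
\quad\zeta\in\TT,$$
which means that $\lan y,x\ran=0$ and $|x|^2+|y|^2=1$.
\end{proof}

\begin{thm}[cf. \cite{w}, Theorem 5.8]\label{main}
Every weak $3$-extremal of\, $\BB_n$, and in particular every $3$-extremal
of\, $\BB_n$, is a $3$-geodesic.
\end{thm}

\begin{proof}
Let $f$ be a weak $3$-extremal for $\la_1,\la_2,\la_3$. Precomposing with an
automorphism of $\DD$, we may assume that $\la_3=0$. Lemma \ref{rat} and
Proposition \ref{key} provide an automorphism $A$ of $\BB_n$ such that
$$A\circ f=m_cx+m_c^2y,\qquad\lan x,y\ran=0,\quad|x|^2+|y|^2=1.$$
If $n=1$, one of $x,y$ is zero and the other is unimodular, so $A$ is a
$3$-left inverse.

If $n\ge2$, we compose $A$ with a unitary map to obtain
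$$A\circ f=(am_c,bm_c^2,0,\ldots,0),\qquad a:=|x|,\quad b:=|y|.$$
Take the polynomial found in \cite[Section 3]{kz},
$$F(z):=\frac{z_1^2+2bz_2}{1+b^2}.$$
It maps $\BB_n$ to $\DD$, because
$$|z_1|^2+2b|z_2|\le|z_1|^2+|z_2|^2+b^2<1+b^2,\quad z\in\BB_n.$$
Since $a^2+2b^2=1+b^2$, we have $F\circ A\circ f=m_c^2$. So $F\circ A$ is a
$3$-left inverse of $f$.
\end{proof}

\begin{rem}
The construction is explicit. The condition $|g|=1$ on $\TT$ means that
$\lan v,u\ran=-\ov\al$ and $|u|^2+|v|^2=1+|\al|^2$. With $s:=1+|v|^2$, equation
\eqref{c} becomes $\ov\al c^2-sc+\al=0$. Here $s\ge1+|\al|^2>2|\al|$, and the
root in $\DD$ is
$$c=\frac{2\al}{s+\sqrt{s^2-4|\al|^2}}.$$
\end{rem}

For $m\ge4$ and $n\ge2$ the analogue of Theorem \ref{main} is false
\cite[Proposition 11]{kz}. One may then restrict the class of maps
(P\ref{four}) or allow Blaschke products of higher degree (P\ref{some}).

\section{List of problems}
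The argument above does not settle the following questions.
\begin{enumerate}[(P1)]
\item\label{four} Which $4$-extremals of $\BB_n$ have a $4$-left inverse?
\item\label{some} (Warszawski \cite[(P10)]{w}.) Given an $m$-extremal $f$ of
$\BB_n$, can one always find a holomorphic $F:\BB_n\lon\DD$ such that
$F\circ f$ is a non-constant finite Blaschke product?
\end{enumerate}

\end{document}
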